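# Sticky diffusions on star graphs are Itô processes: a short proof of the Berry–Colantoni theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berry and Colantoni proved that a sticky diffusion on a star graph is a time change of a nonsticky one, that its radial part solves a stochastic differential equation, and that it satisfies an Itô formula of Freidlin–Sheu type. We give a short proof of all three statements, under the same hypotheses, from the definition of the process and textbook stochastic calculus. An explicit perturbation of test functions shows that the $N$ edge coordinates are ordinary Itô processes. The Itô formula on the graph is then a sum of $N$ classical Itô formulas. The Freidlin–Sheu formula for nonsticky diffusions is not used, and follows as a corollary.

## 1. Setting and statement

Let $\Gamma$ consist of $N$ copies of $[0,\infty)$ glued at $0$. Its points are written $(i,x)$, and $v$ is the vertex. For a function $f$ on $\Gamma$, put $f_i(x)=f(i,x)$. We use three function spaces.

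- $C_0(\Gamma)$ consists of the continuous functions vanishing at infinity, with the supremum norm.
- $C^2(\Gamma)$ consists of the continuous $f$ with every $f_i\in C^2([0,\infty))$. Derivatives need not match at $v$.
- $C^{1,2}$ consists of the functions $f$ on $[0,\infty)\times\Gamma$ for which $f_i,\partial_tf_i,\partial_xf_i,\partial_x^2f_i$ are continuous on $[0,\infty)^2$.

The hypotheses are those of [BC]. The coefficients $\sigma_i,b_i$ are bounded and continuous on $[0,\infty)$, with $\inf\sigma_i>0$. The weights satisfy $\rho_i>0$ and $\sum_i\rho_i=1$. Set
$$L_if_i=\tfrac12\sigma_i^2f_i''+b_if_i'.$$
Away from $v$, the functions $\sigma$, $b$, $\partial_xf$ and $Lf$ are defined edge by edge. The condition $Lf\in C_0(\Gamma)$ includes the requirement that the numbers $L_if_i(0)$ agree, and $Lf(v)$ is then their common value. For $\eta\ge0$ let
$$D_\eta=\Big\{f\in C^2(\Gamma)\cap C_0(\Gamma):\ Lf\in C_0(\Gamma),\ \ \eta\,Lf(v)=\sum_i\rho_if_i'(0)\Big\}.$$

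By Freidlin and Wentzell [FW, Theorem 3.1], $(L,D_\eta)$ generates a Feller semigroup $(P^\eta_t)$ on $C_0(\Gamma)$, whose Markov process is conservative and has continuous paths. By definition, this process is the *sticky diffusion* if $\eta>0$, and the *nonsticky diffusion* if $\eta=0$. This result defines the objects in the theorem, and it is the only fact about diffusions on graphs that we use.

Fix $\eta>0$. Let $X$ be the sticky diffusion, and let $x_t$ be the distance from $X_t$ to $v$. **Define**
$$\ell_t=\frac1\eta\int_0^t\mathbf 1_{\{X_s=v\}}\,ds,\qquad R_t=t-\eta\ell_t=\int_0^t\mathbf 1_{\{X_s\ne v\}}\,ds. \tag{1}$$
By construction, $\ell$ is continuous, nondecreasing and adapted to the natural filtration of $X$, and $d\ell$ is carried by $\{t:X_t=v\}$.

**Theorem.** *The following hold for every starting point.*

**(i)** *Almost surely, $R$ is a continuous, strictly increasing bijection of $[0,\infty)$. If $V$ is its inverse, then $Y_t=X_{V_t}$ is a nonsticky diffusion with the same $\sigma,b,\rho$. Thus, almost surely, for all $t$,*
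$$X_t=Y_{V^{-1}(t)},\qquad V^{-1}(t)=t-\eta\ell_t .$$

**(ii)** *On an extension of the filtered probability space there is a Brownian motion $W$ such that*
$$dx_t=\mathbf 1_{\{X_t\neq v\}}\big(\sigma(X_t)\,dW_t+b(X_t)\,dt\big)+d\ell_t,\qquad \eta\ell_t=\int_0^t\mathbf 1_{\{X_s=v\}}\,ds .$$

**(iii)** *For every $f\in C^{1,2}$, almost surely, for all $t$,*
$$
\begin{aligned}
f(t,X_t)=f(0,X_0)&+\int_0^t(\partial_sf+Lf)(s,X_s)\,\mathbf 1_{\{X_s\ne v\}}\,ds\\
&+\int_0^t\sigma(X_s)\,\partial_xf(s,X_s)\,\mathbf 1_{\{X_s\ne v\}}\,dW_s\\
&+\int_0^t\Big(\eta\,\partial_sf(s,v)+\sum_i\rho_i\,\partial_xf_i(s,0)\Big)\,d\ell_s .
\end{aligned}
$$

This is the whole main theorem of [BC], with $\ell_X=\ell$. In (iii) we do not need their assumption that $f$ and its derivatives are bounded.

## 2. Previous proofs and what is new

**Previous work.** The time-change construction of sticky Brownian motion is due to Itô and McKean [IM]. One-dimensional sticky equations were studied by Engelbert and Peskir [EP], Bass [B], and Salins and Spiliopoulos [SS]. Freidlin and Sheu [FS] obtained the radial equation, the local time and the Itô formula for nonsticky diffusions on graphs.

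The theorem above is due to Berry and Colantoni [BC]. They start from [FS] and prove (i) by studying exits from small balls. They deduce (ii) by time change, and prove (iii) by counting upcrossings.

Two later papers treat more general models, which we do not consider here.

- Anagnostakis [A] extends (i) and the occupation identity to general scale functions and speed measures. He uses a Dirichlet problem on the star and a representation by Walsh Brownian motion.
- Touhami [T] allows a continuum of rays. He takes the radial equation, the occupation identity and a partition of local time among the rays as the *definition* of the process. He derives the time change, and obtains the martingale problem from the generalized Freidlin–Sheu formula of Karatzas and Yan [KY], which is itself proved by counting crossings. He identifies the generator under additional assumptions that include Lipschitz coefficients.

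**What is new.** The contribution is the proof. We go directly from the generator to a system of equations, (5) below, for the edge coordinates of $X$. Parts (ii) and (iii) follow at once, without any time change, and (i) comes last.

| Ingredient of the proof in [BC] | Replacement here |
|---|---|
| Boundary value problem; asymptotics of exit times, exit edges and occupation times | The explicit perturbation (2) |
| Freidlin–Sheu equation and local time | Definition (1) and two test functions per edge |
| Upcrossing approximation and a law of large numbers for edge choices | The classical Itô formula on each edge |
| Computation of the generators of two time-changed processes | Optional stopping and a Laplace transform |

The proof uses no excursions, no theory of local time and no strong Markov property. To my knowledge this route has not appeared before.

**Ideas from elsewhere.** Viewing a sticky boundary condition as a drift that acts only on the boundary is classical in Euclidean domains [SV, GV]. Bounded pointwise limits of test functions, and the resolvent argument at the end of Step 4, are standard for martingale problems [EK, Chapter 4]. The edge coordinates are the "thinned processes" of [IKPY, KY]. Deleting the time spent at the vertex is the device used in [EP, BC, T].

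## 3. Proof

Fix a starting point, and let $(\mathcal F_t)$ be the usual augmentation of the natural filtration of $X$. We use optional stopping, Lévy's characterization of Brownian motion, and Itô's formula for a $C^{1,2}$ function of time and a real continuous semimartingale [KS, §§1.3, 3.3]. We also use two other textbook facts.

**(F1)** [RY, §VII.1] Let $X$ be a Feller process with semigroup $(P_t)$ and generator $(L,D)$. For $f\in D$, the process $f(X_t)-f(X_0)-\int_0^tLf(X_s)\,ds$ is a martingale. For $h\in C_0$ and $\lambda>0$, the function $f=\int_0^\infty e^{-\lambda t}P_th\,dt$ lies in $D$ and satisfies $\lambda f-Lf=h$.

**(F2)** [RY, §IV.1] A continuous local martingale of finite variation is constant. Almost surely, a continuous local martingale $M$ is constant on every interval where $\langle M\rangle$ is constant, and it has a finite limit at infinity if $\langle M\rangle_\infty<\infty$.

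### Step 1. Removing the vertex condition

For any $f\in C^2(\Gamma)$, define
$$Af=Lf\ \text{ on }\Gamma\setminus\{v\},\qquad Af(v)=\frac1\eta\sum_i\rho_if_i'(0).$$
In general $Af$ is discontinuous at $v$.

**Lemma.** *For every $f\in C^2(\Gamma)$, the process*
$$M^f_t=f(X_t)-f(X_0)-\int_0^tAf(X_s)\,ds$$
*is a continuous local martingale.*

*Proof.* Suppose first that $f$ has compact support. Since $\eta>0$, we can meet the vertex condition by changing only the second derivatives at $v$. Fix $\varphi\in C^2([0,\infty))$ with $\varphi(x)=x^2$ near $0$ and $\varphi=0$ on $[1,\infty)$. Put
$$f^n_i(x)=f_i(x)+\frac{c_i}{n^2}\,\varphi(nx),\qquad c_i=\frac{Af(v)-L_if_i(0)}{\sigma_i^2(0)}. \tag{2}$$
Then $f^n$ has compact support, and it has the same value and first derivatives at $v$ as $f$. Moreover,
$$L_if_i^n(x)=L_if_i(x)+c_i\Big(\tfrac12\sigma_i^2(x)\,\varphi''(nx)+\tfrac1n\,b_i(x)\,\varphi'(nx)\Big).$$
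At $x=0$ this equals $Af(v)$ for every $i$. Hence $Lf^n\in C_0(\Gamma)$ and $\eta Lf^n(v)=\sum_i\rho_i(f^n_i)'(0)$. That is, $f^n\in D_\eta$.

The functions $Lf^n$ are uniformly bounded. They equal $Af$ at $v$ and wherever $x\ge1/n$, so $Lf^n\to Af$ at every point of $\Gamma$. Also $f^n\to f$ uniformly. By bounded convergence, the martingales that (F1) associates with $f^n$ converge to $M^f$ in $L^1$ at each time. So $M^f$ is a martingale.

For general $f$ and integers $k>x_0$, apply this to a compactly supported function in $C^2(\Gamma)$ that equals $f$ on $\{x\le k+1\}$, and stop at $\tau_k=\inf\{t:x_t\ge k\}$. Continuity of the paths gives $\tau_k\uparrow\infty$. ∎

### Step 2. The edge coordinates, and proof of (ii)

Let $e^i(j,x)=x\,\mathbf 1_{\{j=i\}}$, a function in $C^2(\Gamma)$. Put
$$Z^i_t=e^i(X_t),\qquad I^i_t=\mathbf 1_{\{Z^i_t>0\}}\quad(1\le i\le N),\qquad I^0_t=\mathbf 1_{\{X_t=v\}} .$$
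At each time exactly one of $I^0,\dots,I^N$ equals $1$, and $x_t=\sum_iZ^i_t$.

Applied to $e^i$ and $(e^i)^2$, the Lemma gives continuous local martingales $M^i$ and $\widetilde M^i$ such that
$$dZ^i=I^i\,b_i(Z^i)\,dt+\rho_i\,d\ell+dM^i, \tag{3}$$
$$d(Z^i)^2=I^i\big(2Z^ib_i(Z^i)+\sigma_i^2(Z^i)\big)\,dt+d\widetilde M^i .$$
On the other hand, $Z^i\,d\ell=0$, so (3) and Itô's formula give
$$d(Z^i)^2=2I^iZ^ib_i(Z^i)\,dt+d\langle M^i\rangle+2Z^i\,dM^i .$$
By (F2), the finite variation parts of the last two displays agree. Hence
$$d\langle M^i\rangle=I^i\,\sigma_i^2(Z^i)\,dt. \tag{4}$$

Take the product of the filtered space with one carrying a Brownian motion $B$. By independence, the $M^i$ remain local martingales with the same brackets. Define
$$W_t=\int_0^tI^0_s\,dB_s+\sum_{i=1}^N\int_0^t\frac{I^i_s}{\sigma_i(Z^i_s)}\,dM^i_s .$$
The cross brackets of the summands vanish, because $I^iI^j=0$ for $i\ne j$. By (4), $d\langle W\rangle=(I^0+\dots+I^N)\,dt=dt$. So $W$ is a Brownian motion.

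Also by (4), $\int(1-I^i)\,dM^i$ has zero bracket and therefore vanishes. Thus $dM^i=I^i\,dM^i=I^i\sigma_i(Z^i)\,dW$, and (3) becomes
$$\boxed{\,dZ^i=I^i\big(\sigma_i(Z^i)\,dW+b_i(Z^i)\,dt\big)+\rho_i\,d\ell,\qquad 1\le i\le N.\,} \tag{5}$$
Summing over $i$ gives the first equation of (ii). The second is (1). ∎

### Step 3. Proof of (iii)

Let $f\in C^{1,2}$, and put $g_i(t,x)=f_i(t,x)-f(t,v)$. Since $g_i(t,0)=0$ and at most one $Z^i_t$ is nonzero,
$$f(t,X_t)=f(t,v)+\sum_ig_i(t,Z^i_t). \tag{6}$$
Extend $g_i$ to negative arguments by $g_i(t,-x)=g_i(t,2x)-3g_i(t,x)$ for $x>0$. The value and the first two space derivatives match at $0$, so the extension is $C^{1,2}$ on $[0,\infty)\times\mathbb R$.

Apply the classical Itô formula with (5), recalling that $Z^i=0$ on the support of $d\ell$:
$$
\begin{aligned}
dg_i(t,Z^i)={}&\partial_tg_i(t,Z^i)\,dt+\rho_i\,\partial_xf_i(t,0)\,d\ell\\
&+I^i\big(L_if_i(t,Z^i)\,dt+\sigma_i(Z^i)\,\partial_xf_i(t,Z^i)\,dW\big).
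\end{aligned}
$$
Substitute this into (6). The time derivatives, including that of $f(t,v)$, add up to
$$\partial_tf(t,X_t)\,dt=\mathbf 1_{\{X_t\ne v\}}\,\partial_tf(t,X_t)\,dt+\eta\,\partial_tf(t,v)\,d\ell_t ,$$
where we used $I^0\,dt=\eta\,d\ell$. The other terms add up to the remaining terms of (iii). ∎

### Step 4. Proof of (i)

This step takes place on the original probability space.

*The clock is a bijection.* Summing (3) over $i$ gives
$$x_t=x_0+K_t+\frac{t-R_t}{\eta},\qquad K_t=\sum_{i=1}^N\Big(M^i_t+\int_0^tI^i_s\,b_i(Z^i_s)\,ds\Big). \tag{7}$$
The coefficients are bounded, and $I^i\,dt\le dR$ for $i\ge1$. By (4) and (F2), almost surely, $K$ is constant on every interval where $R$ is constant, and $K$ has a finite limit if $R_\infty<\infty$. Fix such a path.

- Suppose $R_s=R_t$ with $s<t$. Then $x=0$ almost everywhere on $[s,t]$, hence everywhere on $[s,t]$ by continuity. Now (7) gives $0=(t-s)/\eta$, a contradiction.
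- Suppose $R_\infty<\infty$. Then (7) gives $x_t\to\infty$. So $dR=dt$ for all large $t$, a contradiction.

Thus $R$ is a continuous, strictly increasing bijection of $[0,\infty)$. Let $V$ be its inverse, and put $V_t=t$ on the null set where $R$ is not a bijection. Each $V_t$ is a finite stopping time, since $\{V_t\le s\}=\{R_s\ge t\}$ almost surely. The process $Y_t=X_{V_t}$ is continuous, starts at $X_0$, and is adapted to $\mathcal G_t=\mathcal F_{V_t}$. Its definition is the same for every starting point.

*$Y$ solves the nonsticky martingale problem.* Let $f\in D_0$. Then $Af(v)=0$, so the local martingale of the Lemma is
$$M^f_t=f(X_t)-f(X_0)-\int_0^tLf(X_s)\,dR_s .$$
For each $T$, it is bounded on $[0,V_T]$ by $2\|f\|_\infty+T\|Lf\|_\infty$. By optional stopping and the substitution $u=R_s$,
$$M^f_{V_t}=f(Y_t)-f(Y_0)-\int_0^tLf(Y_u)\,du\quad\text{is a }(\mathcal G_t)\text{-martingale.} \tag{8}$$

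*Identification of $Y$.* Fix $s\ge0$ and $G\in\mathcal G_s$. For $h\in C_0(\Gamma)$, put $m_t(h)=\mathbf E[\mathbf 1_G\,h(Y_{s+t})]$, a bounded continuous function of $t$. For $\lambda>0$, let $f=\int_0^\infty e^{-\lambda t}P^0_th\,dt$. By (F1), $f\in D_0$ and $\lambda f-Lf=h$. So (8) gives
$$\frac{d}{dt}\big(e^{-\lambda t}m_t(f)\big)=e^{-\lambda t}m_t(Lf-\lambda f)=-e^{-\lambda t}m_t(h).$$
Integrating over $[0,\infty)$, we get
$$\int_0^\infty e^{-\lambda t}m_t(h)\,dt=m_0(f)=\int_0^\infty e^{-\lambda t}m_0(P^0_th)\,dt .$$
Bounded continuous functions are determined by their Laplace transforms, so $m_t(h)=m_0(P^0_th)$ for all $t$. Since $G$ was arbitrary,
$$\mathbf E[h(Y_{s+t})\mid\mathcal G_s]=P^0_th(Y_s).$$
Therefore $Y$ is a continuous Markov process with semigroup $(P^0_t)$, that is, a nonsticky diffusion. Finally, $X_t=Y_{R_t}$ for all $t$, and $V^{-1}(t)=R_t=t-\eta\ell_t$. This completes the proof of the theorem. ∎

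## 4. The nonsticky formula as a consequence

This section is not needed for the theorem. It recovers the Freidlin–Sheu equation and formula on the star, and identifies $V$ with the Itô–McKean clock. Let $y_t$ be the distance from $Y_t$ to $v$, and put $\ell^Y_t=\ell_{V_t}$.

**Corollary.** *The process $Y$ spends zero time at $v$, and there is a $(\mathcal G_t)$-Brownian motion $\beta$ such that (ii) and (iii) hold for $(Y,\beta,\ell^Y)$ with $\eta$ replaced by $0$. Moreover, almost surely,*
$$\ell^Y_t=\lim_{\varepsilon\downarrow0}\frac1{2\varepsilon}\int_0^t\mathbf 1_{\{0<y_s<\varepsilon\}}\,\sigma^2(Y_s)\,ds,\qquad V_t=t+\eta\,\ell^Y_t . \tag{9}$$
*Conversely, if $Y$ is any nonsticky diffusion and $V$ is defined by (9), then $Y\circ V^{-1}$ is a sticky diffusion with parameter $\eta$.*

*Proof.* First, $\int_0^t\mathbf 1_{\{Y_u=v\}}\,du=\int_0^{V_t}I^0\,dR=0$. The local martingale
$$\int(1-I^0)\,dW=\sum_{i=1}^N\int \frac{I^i}{\sigma_i(Z^i)}\,dM^i$$
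is defined on the original space and has bracket $R$. By the Dambis–Dubins–Schwarz theorem, its time change by $V$ is a $(\mathcal G_t)$-Brownian motion $\beta$.

Stochastic integrals commute with finite continuous time changes [RY, §V.1]. So (5) gives, for $y^i=e^i(Y)$,
$$dy^i=\mathbf 1_{\{y^i>0\}}\big(\sigma_i(y^i)\,d\beta+b_i(y^i)\,dt\big)+\rho_i\,d\ell^Y ,$$
and $d\ell^Y$ is carried by $\{Y=v\}$. Summing gives (ii) for $Y$. Step 3 used only (5), the support of $d\ell$, and the identity $I^0\,dt=\eta\,d\ell$. All three hold for $Y$ with $\eta=0$, so (iii) follows.

The radial equation gives $\ell^Y=\int\mathbf 1_{\{y=0\}}\,dy$. For a nonnegative continuous semimartingale, Tanaka's formula identifies this integral with half the right local time at $0$. It therefore equals [RY, §VI.1]
$$\lim_{\varepsilon\downarrow0}\frac1{2\varepsilon}\int\mathbf 1_{\{0\le y<\varepsilon\}}\,d\langle y\rangle .$$
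This is the first formula in (9). The second restates $R_{V_t}=t$.

By (9), $X=Y\circ V^{-1}$ is a measurable functional of the path of $Y$. Any nonsticky diffusion with the same starting point has the law of $Y$, so the same functional of it has the law of $X$. ∎
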